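\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}
\floatstyle{ruled}
\newfloat{algo}{H}{loa}
\floatname{algo}{Algorithm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tO}{\tilde O}

\title{Sketching and Streaming Entropy in Optimal Space\\ via Characteristic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, up to constant factors, the space needed to estimate the Shannon entropy of a stream with insertions and deletions. For $m$ updates to $n\le m$ items the answer is $\Theta(k\log(em/k))$ bits, where $k=\min\{n,\kappa\}$. If the final frequencies are nonnegative, then $\kappa=\eps^{-2}$ for additive error $\eps$ and $\kappa=\eps^{-2}/\log^2(1/\eps)$ for multiplicative error $\eps$. If they may be negative, the two values are $\eps^{-2}\log^2 n$ and $\eps^{-2}$. Our algorithms are linear sketches and use no random oracle. They read the entropy off an empirical characteristic function, at a frequency chosen after the stream has ended. The lower bounds hold for all one-pass algorithms, even with a random oracle.
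\end{abstract}

\section{Introduction}

Entropy has been studied in the streaming model for two decades, alongside the frequency moments \cite{BG,CCM,CC,HNO,JW,LZ}. For the moments of order at most two, Kane, Nelson and Woodruff \cite{KNW} found the optimal space in the presence of deletions. For entropy, the known upper and lower bounds differ by logarithmic factors, and the best algorithms assume a random oracle. We remove both the gaps and the assumption. The models in the following theorem are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $\eps_0>0$ such that the following holds whenever $m\ge n\ge n_0$ and $1/m\le\eps\le\eps_0$. The number of bits needed to estimate the entropy of a stream of $m$ updates to $n$ items, in one pass and with probability $2/3$, is
\[
\Theta\big(k\log(em/k)\big),\qquad k=\min\{n,\kappa\},
\]
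where $\kappa$ is given by this table.
\begin{center}
\begin{tabular}{l|cc}
 & additive error $\eps$ & multiplicative error $\eps$\\ \hline
strict turnstile model & $\eps^{-2}$ & $\eps^{-2}/\log^2(1/\eps)$\\
general update model & $\eps^{-2}\log^2 n$ & $\eps^{-2}$
\end{tabular}
\end{center}
The upper bounds are attained by linear sketches that store all of their random bits. The lower bounds hold even with a random oracle.
\end{theorem}

\noindent In the usual range, $\kappa\le\min\{n,m^{0.99}\}$, the bound is simply $\Theta(\kappa\log m)$.

\paragraph{Motivation.}
Changes in the entropy of network traffic are used to detect anomalies \cite{LCD}. A linear sketch suits this task, since sketches from different routers can be added and sketches from different periods can be subtracted. Subtraction produces negative frequencies, and Theorem~\ref{thm:main} gives their price: a factor $\log^2 n$ for additive error, but only $\log^2(1/\eps)$ for multiplicative error.

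\paragraph{Our Techniques.}
As in Indyk's sketch \cite{Indyk}, we store random linear forms $Y$ in the frequencies. We then average $e^{\ii\theta Y}$ for a suitable $\theta$. This kind of estimator, and its derandomization by bounded independence, come from \cite{KNW}. Clifford and Cosma \cite{CC} showed that maximally skewed $1$-stable coefficients shift $Y$ by the entropy. Combining the two ideas settles additive error in the strict turnstile model.

The other cases need more. Harvey, Nelson and Onak \cite{HNO} observed that the obstacle to multiplicative approximation is a very heavy item, which they locate and remove. We cannot afford to locate it. Instead we use coefficients whose characteristic exponent is exactly $|t|\log(e/|t|)$ for $|t|\le1$ and is \emph{constant} for $|t|\ge1$. The heavy item then contributes a known amount, whatever its weight. Pettie and Wang \cite{PW} developed sketching by characteristic exponents in general, using $O(\eps^{-2}\log^2 n)$ bits and a random oracle. Our exponents need only one of their logarithmically many time scales.

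To get below $\eps^{-2}$ counters in the strict turnstile model, we hash the items into buckets and compute the entropy of the buckets exactly. Only light buckets contribute noticeably to what remains, and a subsampled sketch measures their contribution with less noise. Heavy and light items are also treated separately in the moment algorithm of \cite{KNPW}.

Our lower bounds follow \cite{KNW} in stacking instances at geometrically growing scales. We place all scales on the same coordinates, as the binary digits of the frequencies, and at each scale we embed the correlation testing problem of Hadar et al.~\cite{HLPS}.

\paragraph{Multiplicative Entropy Estimation.}
For insertion-only streams, Chakrabarti, Cormode and McGregor \cite{CCM} gave an algorithm using $O(\eps^{-2}\log m)$ words and a lower bound of $\Omega(\eps^{-2}/\log^2(1/\eps))$ bits. With deletions, the best algorithms we know of are those of \cite{HNO}, which improved on \cite{BG}. They use $\tO(\eps^{-2}\log^2m)$ bits in the strict turnstile model and $\tO(\eps^{-2}\log^3m)$ bits in the general update model, where $\tO$ hides powers of $\log(1/\eps)$ and $\log\log m$. Both assume a random oracle, and replacing it by Nisan's generator \cite{Nisan} costs another factor $\log m$. Our bounds are $O(\eps^{-2}\log m/\log^2(1/\eps))$ and $O(\eps^{-2}\log m)$ bits. In particular, the factor $\log^2(1/\eps)$ in the lower bound of \cite{CCM} cannot be removed.

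\paragraph{Additive Entropy Estimation.}
In the strict turnstile model, the $\tO(\eps^{-2}\log^2 m)$ bits of \cite{HNO} were reduced to $O(\eps^{-2}\log m)$ with a random oracle and $O(\eps^{-2}\log^2m)$ without one \cite{CC,LZ}. The lower bound in \cite[Theorem~3.9]{KNW} is $\Omega(\eps^{-2}\log n/\log(1/\eps))$. We improve both sides. In the general update model, \cite{HNO} uses $\tO(\eps^{-2}\log^3m)$ bits. There our main contribution is the lower bound, which shows that three logarithms are necessary when $m$ is polynomial in $n$. For insertion-only streams, which we do not treat, Jayaram and Woodruff \cite{JW} achieve $\tO(\eps^{-2})$ bits with a random oracle.

\section{Preliminaries}\label{sec:prelim}

A vector $A\in\mathbb Z^n$ starts at zero and receives at most $m\ge n$ updates, each adding $\pm1$ to one coordinate. Let $L=\|A\|_1$ and
\[
H=\sum_i\frac{|A_i|}{L}\log\frac{L}{|A_i|},
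\]
with $H=0$ if $A=0$. Logarithms are natural and $0\log0=0$. In the \emph{strict turnstile model} the final vector is nonnegative. In the \emph{general update model} it is arbitrary. An estimate has additive error $\eps$ if it equals $H\pm\eps$, and multiplicative error $\eps$ if it equals $(1\pm\eps)H$. In the analysis we number the items so that $|A_1|\ge|A_2|\ge\cdots$.

It suffices to achieve error $O(\eps)$, and we assume throughout that $\eps$ is below a small constant. With self-delimiting codes, and by concavity of the logarithm, $t$ integers of total absolute value at most $M$ occupy
\begin{equation}\label{eq:store}
O\big(t\log(2+M/t)\big)\text{ bits.}
\end{equation}
So storing $A$ proves the upper bound when $k=n$, and we may assume $k=\kappa<n$ in our algorithms. We use three known facts.

\begin{fact}[Kane, Nelson and Woodruff \cite{KNW}]\label{fact:l1}
In the general update model, a linear sketch of $O(\eps^{-2}\log m)$ bits, with no random oracle, returns $(1\pm\eps)L$ with probability $0.99$.
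\end{fact}

\begin{fact}[{see \cite[Section 3.3]{Durrett}}]\label{fact:trunc}
For every real random variable $\xi$ and every $u>0$, we have $\Pr[|\xi|>2/u]\le u^{-1}\int_{-u}^u(1-\E\cos t\xi)\,dt$.
\end{fact}

\begin{fact}[see \cite{CC}]\label{fact:landau}
Let $v$ be uniform on $(0,\pi)$ and let $w$ be an independent exponential variable of mean $1$. The \emph{Landau} variable $Z=\log(v/(w\sin v))-v\cot v$ satisfies
$\E e^{\ii tZ}=\exp(-\pi|t|/2+\ii t\log(1/|t|))$.
\end{fact}

A \emph{row} is a counter $Y=\sum_iA_iZ_i$ with random entries $Z_i$. The entries of one row are $2d$-wise independent, for a parameter $d$, and the rows of one sketch are identically distributed and pairwise independent. If $X$ is a function of a row with $\E|X|^2=O(1)$, then by Chebyshev's inequality its average over $r$ rows is $\E X+O(1/\sqrt r)$ with probability $0.99$. Different sketches use independent randomness.

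We analyze real-valued entries. Appendix~\ref{app:prelim} shows that $r$ rows can be implemented in $O((r+d)\log m)$ bits, random bits included. It also proves the next lemma, which is a variant of a lemma of Gopalan, Kane and Meka \cite{GKM}.

\begin{lemma}\label{lem:kwise}
Let $u_1,\dots,u_N$ be $2d$-wise independent random variables on the complex unit circle, and let $V=\sum_j(1-|\E u_j|)$. Then $\E\prod_ju_j=\prod_j\E u_j+O(e^{7V}/d)$.
\end{lemma}

\section{Estimating Shannon Entropy}\label{sec:strict}

\subsection{Overview}

This section treats the strict turnstile model, in which one counter gives $L$ exactly. We assume $L>0$. Here and in Sections~\ref{sec:capped} and~\ref{sec:general} we aim for $O(k\log m)$ bits. Section~\ref{sec:small} replaces $\log m$ by $\log(em/k)$.

Consider a row with Landau entries and a number $\theta>0$. Apply Lemma~\ref{lem:kwise} to $u_i=e^{\ii\theta A_iZ_i}$, for which $V\le\pi\theta L/2$. This gives
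\begin{equation}\label{eq:landau}
\E e^{\ii\theta Y}=\exp\Big(-\frac{\pi}{2}\theta L+\ii\sum_i\theta A_i\log\frac1{\theta A_i}\Big)+O(e^{11\theta L}/d).
\end{equation}
The phase determines the entropy, but only modulo a period. Both algorithms below use a rough estimate to select the right branch. We take $\arg$ to have values in $(-\pi,\pi]$.

\subsection{Additive Approximation}

Fix a constant $t_0\in(0,1/2]$ such that $1-e^{-\pi t/2}\cos(t\log(1/t))\le1/400$ for $0<t\le2t_0$.

\begin{algo}
\caption{Additive approximation in the strict turnstile model.}
Maintain $L$ and Landau rows $Y_0,\dots,Y_r$, with $r=\lceil\eps^{-2}\rceil$ and $d=\lceil1/\eps\rceil$.\\
Compute $H_0=Y_0/L$ and $\omega=\frac1r\sum_{j=1}^re^{\ii t_0Y_j/L}$.\\
Return $H_0+t_0^{-1}\arg\big(\omega\, e^{-\ii t_0(H_0+\log(1/t_0))}\big)$.
\end{algo}

The space is $O(\eps^{-2}\log m)$ bits. For $0<t\le1$, Eq.~\eqref{eq:landau} says that
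\[
\E e^{\ii tY/L}=\exp\big(-\pi t/2+\ii t(H+\log(1/t))\big)+O(\eps).
\]
Hence $1-\E\cos t(H_0-H)\le1/200$ for $|t|\le2t_0$, and Fact~\ref{fact:trunc} gives $t_0|H-H_0|\le1$ with probability $0.99$. Also with probability $0.99$, $\omega$ is within $O(\eps)$ of its mean. When both events occur, the argument in the last line is $t_0(H-H_0)+O(\eps)$, so the output is $H+O(\eps)$.

\subsection{Multiplicative Approximation}\label{sec:strictmult}

Let $\Lambda=\lceil\log(1/\eps)\rceil$. Let $K$ and $B$ be the least powers of two exceeding $\eps^{-1/10}$ and $\eps^{-3/2}$. A pairwise independent function $h:[n]\to[B]$ splits the items into buckets, and bucket $b$ has total weight $L_b$. Write $T=LH$. Then
\begin{equation}\label{eq:chain}
T=T_0+\sum_bG_b,\qquad T_0=\sum_bL_b\log\frac L{L_b},\qquad G_b=\sum_{h(i)=b}A_i\log\frac{L_b}{A_i}\ge0.
\end{equation}
We store every $L_b$, so $T_0$ is known.

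A \emph{subsampled row} is $Y=\sum_i\sigma_{h(i)}A_iZ_i$. Here the $Z_i$ are Landau entries with $d=\lceil1/\eps\rceil$, and $\sigma_1,\dots,\sigma_B$ are bits of mean $1/K$, independent of each other and of the $Z_i$.

\begin{algo}
\caption{Multiplicative approximation in the strict turnstile model.}
Maintain $L_1,\dots,L_B$ and $r=\lceil(\eps\Lambda)^{-2}\rceil$ subsampled rows.\\
Obtain a rational $\hat T=(1\pm1/\Lambda)T$, with probability $0.99$, from the algorithm of Section~\ref{sec:general}.\\
If $\hat T=0$, return $0$. Otherwise set $\theta=K\Lambda/\hat T$ and $S=\{b:\theta L_b>1\}$.\\
Let $\omega$ be the average over the rows of
\[
X=\mathbf 1[\sigma_b=0\text{ for all }b\in S]\cdot\exp\Big(\ii\theta Y+\sum_b\sigma_b\theta L_b\Big(\frac\pi2-\ii\log\frac1{\theta L_b}\Big)\Big).
\]
Return $\big(\hat T+(K/\theta)\arg(\omega\, e^{-\ii\theta(\hat T-T_0)/K})\big)/L$.
\end{algo}

The rough estimate takes $O(\Lambda^2\log m)$ bits. The remaining counters and seeds take $O((r+B+d)\log m)$ bits. The total is $O(\eps^{-2}\log m/\log^2(1/\eps))$.

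\subsubsection{Correctness}

Fix a correct value $\hat T>0$. Fewer than $K$ items have $A_i>L/K$, and the others have total weight at most $T/\log K$. Since $\theta T\le2K\Lambda$ and $\log K\ge\Lambda/20$,
\begin{equation}\label{eq:capK}
\sum_b\min\{1,\theta L_b\}\le\sum_i\min\{1,\theta A_i\}\le K+\frac{\theta T}{\log K}\le41K.
\end{equation}
The following lemma, proved in Appendix~\ref{app:strict}, says that the buckets in $S$ can be ignored and that the $G_b$ are well spread.

\begin{lemma}\label{lem:buckets}
Over the choice of $h$, we have $\E\sum_{b\in S}G_b=O(KT/B)$ and $\E\sum_bG_b^2=O(T^2/B)$.
\end{lemma}

By Markov's inequality, both sums obey these bounds with probability $0.99$. Fix such an $h$. Put $G=\sum_{b\notin S}G_b$ and $\lambda=\sum_{b\notin S}\sigma_b\theta L_b$. By Eq.~\eqref{eq:capK},
\[
\E e^{13\lambda}=\prod_{b\notin S}\Big(1+\frac{e^{13\theta L_b}-1}K\Big)\le\exp\Big(\frac{e^{13}}K\sum_{b\notin S}\theta L_b\Big)=O(1).
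\]
As $|X|\le e^{\pi\lambda/2}$, it follows that $\E|X|^2=O(1)$.

Condition on bits $\sigma$ that vanish on $S$, and apply Eq.~\eqref{eq:landau} to the sampled items. The items of bucket $b$ contribute $\theta L_b\log(1/(\theta L_b))+\theta G_b$ to the phase. Therefore $\E[X\mid\sigma]=\exp(\ii\theta\sum_b\sigma_bG_b)+O(e^{13\lambda}/d)$. Averaging over $\sigma$ yields
\[
\E X=q\prod_{b\notin S}\Big(1+\frac{e^{\ii\theta G_b}-1}K\Big)+O(\eps),\qquad q=(1-1/K)^{|S|}=\Omega(1).
\]
For real $y$, the numbers $1+(e^{\ii y}-1)/K$ and $e^{\ii y/K}$ lie in the unit disk and differ by at most $y^2/K$. So the product differs from $e^{\ii\theta G/K}$ by at most $\theta^2\sum_bG_b^2/K=O(K\Lambda^2/B)=O(\eps)$. Thus, with probability $0.99$,
\[
\omega=q\,e^{\ii\theta G/K}+O(\eps\Lambda).
\]
By Eq.~\eqref{eq:chain} and Lemma~\ref{lem:buckets}, $T_0+G=(1-O(\eps))T$. Since $\theta/K=\Lambda/\hat T$, the number $(\theta/K)(T_0+G-\hat T)$ has absolute value less than $3$. The argument in the last line of the algorithm therefore equals this number up to $O(\eps\Lambda)$. The output is $(T_0+G+O(\eps\hat T))/L=(1\pm O(\eps))H$.

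\section{Estimating Capped Moments}\label{sec:capped}

This section supplies the tools for the general update model. Define
\[
\psi_0(t)=\min\{1,|t|\},\qquad
\psi_1(t)=\begin{cases}|t|\log(e/|t|)&|t|\le1,\\ 1&|t|\ge1.\end{cases}
\]
Both functions are concave and nondecreasing on $[0,\infty)$, and $\psi_0\le\psi_1$. The \emph{capped moments} of $A$ are $\Phi_\nu(\theta)=\sum_i\psi_\nu(\theta A_i)$ for $\nu\in\{0,1\}$. We drop $\nu$ from statements that hold for both values.

Let $W_0$ have the Fej\'er density $(1-\cos w)/(\pi w^2)$, whose characteristic function is $1-\psi_0$. Let $W_1=W_0/U$, with $U$ independent and uniform on $(0,1)$. This is a mixture of the kind used by P\'olya \cite{Polya}. Since $\int_0^1\psi_0(t/u)\,du=\psi_1(t)$, its characteristic function is $1-\psi_1$.

\subsection{Evaluating at a Given Scale}

We use rows $Y=\sum_iA_i\sum_{l=1}^dZ_{i,l}$, where $d\ge3$. Each $Z_{i,l}$ is a copy of $W$ with probability $1/d$ and is $0$ otherwise, and these $nd$ entries are $2d$-wise independent. Then $\E e^{\ii\theta A_iZ_{i,l}}=1-\psi(\theta A_i)/d$, so Lemma~\ref{lem:kwise} applies with $V=\Phi(\theta)$. The product of these means differs from $e^{-\Phi(\theta)}$ by at most $\sum_{i,l}(\psi(\theta A_i)/d)^2\le\Phi(\theta)/d$. Hence
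\begin{equation}\label{eq:capped}
\E\cos\theta Y=e^{-\Phi(\theta)}+O(e^{7\Phi(\theta)}/d).
\end{equation}
Take $d=\lceil1/\eps\rceil$, average $\cos\theta Y$ over $\lceil\eps^{-2}\rceil$ rows, and take the logarithm. This proves the following.

\begin{lemma}\label{lem:eval}
There is a sketch of $O(\eps^{-2}\log m)$ bits with this property. Given after the stream any $\theta\le1$ that is independent of the sketch and has $\Phi(\theta)\le2$, it returns $\Phi(\theta)+O(\eps)$ with probability $0.99$.
\end{lemma}

\subsection{Finding the Scale}

If $A$ has at least two nonzero coordinates, then $\Phi(1)\ge2$, so there is a unique $\theta^*\in(0,1)$ with $\Phi(\theta^*)=1.9$. A constant number of rows suffices to locate it, as we prove in Appendix~\ref{app:capped}.

\begin{lemma}\label{lem:scale}
There are a constant $c\in(0,1)$ and a sketch of $O(\log m)$ bits that does the following with probability $0.99$. If $A$ has at most one nonzero coordinate, it reports this. Otherwise it returns some $\theta\in[c\theta^*,\theta^*]$.
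\end{lemma}

The level $1.9$ ensures that at most one item reaches the cap and that the other items contribute a constant. Precisely, by concavity, every $\theta\in[c\theta^*,\theta^*]$ satisfies
\begin{equation}\label{eq:scale}
\Phi(\theta)\le1.9,\qquad\theta|A_2|<1,\qquad\sum_{i\ge2}\psi(\theta A_i)\ge0.9c.
\end{equation}

\begin{corollary}\label{cor:res}
Let $R=L-|A_1|$. If $0<R\le c|A_1|/2$, then a sketch of $O(\eps^{-2}\log m)$ bits returns $(1\pm O(\eps))R$ with probability $0.98$.
\end{corollary}
\begin{proof}
Find $\theta$ for $\Phi_0$. Eq.~\eqref{eq:scale} gives $\theta R\ge0.9c$, so $\theta|A_1|>1$ and $\Phi_0(\theta)=1+\theta R$. Now apply Lemma~\ref{lem:eval}.
\end{proof}

\section{General Update Streams}\label{sec:general}

We now obtain multiplicative error $O(\eps)$ in $O(\eps^{-2}\log m)$ bits. Since $H\le\log n$, running the same algorithm with $\eps/\log n$ gives additive error $O(\eps)$ in $O(\eps^{-2}\log^2n\log m)$ bits. Let
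\[
g(\ell,\beta)=\ell\log\ell-(\ell-\beta)\log(\ell-\beta).
\]

\begin{algo}
\caption{Multiplicative approximation in the general update model.}
Find $\theta$ for $\Phi_1$ by Lemma~\ref{lem:scale}. If at most one coordinate is nonzero, return $0$.\\
Compute estimates $\hat\Phi_0,\hat\Phi_1$ of $\Phi_0(\theta),\Phi_1(\theta)$ by Lemma~\ref{lem:eval}.\\
Compute $\hat L$ by Fact~\ref{fact:l1} and $\hat R$ by Corollary~\ref{cor:res}. Set $\hat\ell=\theta\hat L$.\\
Set $\hat\beta=\hat\Phi_0-1$ if $\hat\ell\le20/c$, and $\hat\beta=\theta\hat R$ otherwise.\\
Return $\big(\hat\Phi_1-\hat\Phi_0+g(\hat\ell,\hat\beta)\big)/\hat\ell$.
\end{algo}

All the guarantees invoked hold together with probability at least $0.9$, and we assume that they do. Write $a_i=\theta|A_i|$, $\ell=\theta L$ and $\beta=\Phi_0(\theta)-1$. Only $a_1$ can exceed $1$, so $\ell-\beta=\max\{1,a_1\}$. Also $\Phi_1(\theta)-\Phi_0(\theta)=\sum_{a_i\le1}a_i\log(1/a_i)\ge0$. Therefore
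\begin{equation}\label{eq:identity}
\ell H=\ell\log\ell+\sum_ia_i\log\frac1{a_i}=\Phi_1(\theta)-\Phi_0(\theta)+g(\ell,\beta).
\end{equation}

We claim that $\ell H\ge0.3c$. As $\ell H$ is linear in $\theta$, it is enough to show $\ell H\ge0.3$ at $\theta=\theta^*$. If $a_1\le1$ there, then $1.9=\ell H+\ell\log(e/\ell)\le\ell H+1$. If $a_1>1$, then $\ell>1$. Since $a_i\le\ell/2$ for $i\ge2$, we get
\[
0.9=\sum_{i\ge2}a_i\log(e/a_i)\le3\sum_{i\ge2}a_i\log(\ell/a_i)\le3\ell H.
\]

By the claim, the error $O(\eps)$ in $\hat\Phi_1-\hat\Phi_0$ is $O(\eps\ell H)$. It remains to show the same for $g$.

\paragraph{Case 1: $\hat\ell\le20/c$.}
Here $\ell=O(1)$, so replacing $\ell$ by $\hat\ell=(1\pm\eps)\ell$ changes $\ell\log\ell$ by $O(\eps)$. The number $\ell-\beta$ lies between $1$ and a constant and is known to within $O(\eps)$. Hence $g(\hat\ell,\hat\beta)=g(\ell,\beta)+O(\eps)$.

\paragraph{Case 2: $\hat\ell>20/c$.}
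Here $\ell\ge10/c$ and $\theta R\le1.9$, so $a_1\ge4/c$. Thus $\beta=\theta R$ and Corollary~\ref{cor:res} applies, giving $\hat\beta=(1\pm O(\eps))\beta$. Write
\[
g(\ell,\beta)=\beta\int_0^1\big(1+\log(\ell-z\beta)\big)\,dz.
\]
We have $\ell-z\beta\ge\ell/2\ge1$. So the integrand is at least $1$, and it changes by $O(\eps)$ when we substitute the estimates. Hence $g(\hat\ell,\hat\beta)=(1\pm O(\eps))g(\ell,\beta)$, and $0\le g(\ell,\beta)\le\ell H$ by Eq.~\eqref{eq:identity}.

\medskip\noindent
In both cases the output is $(1\pm O(\eps))H$.

\section{Very Small Error Parameters}\label{sec:small}

When $k$ is close to $m$, the target $k\log(em/k)$ is smaller than $k\log m$, and we cannot spend $\log m$ bits per counter. Braverman and Zamir \cite{BZ} treat the analogous range for the second moment. The algorithms above take time polynomial in $1/\eps$ and $\log m$. The one in this section optimizes space only, and it may take exponential time.

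Round $k$ up to a power of two, and let $D$ be the power of two in $[m/k,2m/k)$. If $D$ is below a large constant, we store $A$. If $D>k^{1/100}$, then $\log m=O(\log D)$ and the earlier algorithms suffice. So assume neither holds, and put $K=k/D^8\ge k^{0.92}$. We must use $O(k\log D)$ bits.

\subsection{Sampling and Sparse Vectors}

A \emph{sample} contains each item with probability $1/D$, pairwise independently, and stores the frequencies of its items exactly, in order of index. With probability $0.99$ it has at most $100k$ items, and then it fits in our space by Eq.~\eqref{eq:store}. We abort otherwise. For numbers $z_i$ independent of the sample, $D\sum_{i\text{ sampled}}z_i$ has mean $\sum_iz_i$ and variance at most $D\sum_i|z_i|^2$. If all $|z_i|\le2$, the variance is at most $4D^2k=O(K^2k^{-0.8})$.

Thus, with probability $0.99$, one sample estimates $\Phi_0(1/\tau)$ to within $K/8$ for every power of two $\tau\in[1,2m]$.

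Suppose the estimate for $\tau=1$ is at most $2K$. Then $A$ has at most $k$ nonzero coordinates. By Eq.~\eqref{eq:store}, applied to the values and to the gaps between indices, there are $M=2^{O(k\log D)}$ such vectors. We maintain $\sum_iA_i\alpha^i\bmod p$, where $p>100mM$ is a prime of $O(k\log D)$ bits and $\alpha$ is a uniform residue. Another candidate has the same fingerprint with probability at most $n/p$. So with probability $0.99$, enumerating the candidates recovers $A$.

Otherwise let $\tau$ be the least power of two whose estimate is at most $2K$. Since $\Phi_0(1/\tau)\ge\Phi_0(2/\tau)/2$, we have $K/2\le\Phi_0(1/\tau)\le3K$. In particular $\tau\le2m/K\le2D^9$. Fewer than $\sqrt K$ items have $|A_i|>L/\sqrt K$, so the other items have total weight at least $\tau(K/2-\sqrt K)\ge K\tau/4$. Therefore
\begin{equation}\label{eq:tau}
L=\Omega(K\tau)\qquad\text{and}\qquad LH=\Omega(K\tau\log m).
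\end{equation}

\subsection{Sketching with Short Counters}

The next lemma is proved in Appendix~\ref{app:small}. It uses sparse rows with coarsely rounded entries, and a second sample to correct the resulting bias.

\begin{lemma}\label{lem:short}
Let $Z$ be $W_0$, $W_1$ or a Landau variable. Let $f(t)$ be, respectively, $|t|$, $|t|\log(e/|t|)$ or $t\log(1/|t|)$, for all real $t$. Put $\chi(t)=1-\E e^{\ii tZ}$. There is a sketch of $O(k\log D)$ bits with this property. Given any $\theta\in[D^{-10},1]$ that is independent of the sketch and satisfies $\Phi_0(\theta)=O(K)$ and $\sum_i\Re\chi(\theta A_i)=O(K)$, it returns $\sum_if(\theta A_i)+O(K/\sqrt k)$ with probability $0.9$.
\end{lemma}

In the strict turnstile model, take the Landau case with $\theta=1/\tau$. The hypotheses hold because $\Re\chi(t)=O(\psi_0(t))$. We have
\[
LH=\theta^{-1}\sum_if(\theta A_i)+L\log(\theta L),
\]
so we learn $LH$ to within $O(K\tau/\sqrt k)$. By Eq.~\eqref{eq:tau}, the error in $H$ is both $O(1/\sqrt k)$ and $O(H/(\sqrt k\log m))$. Since $\log m\ge\log(1/\eps)$, this gives both strict turnstile bounds.

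In the general update model, $W_0$ with $\theta=1/\tau$ gives $L$ to within $O(K\tau/\sqrt k)$. Next take $W_1$ with $\theta=1/(\tau\log_2D)$. The hypotheses hold because, for integers $a$,
\[
\psi_1(\theta a)\le\min\{1,\theta|a|\log(e/\theta)\}=O(\psi_0(a/\tau)).
\]
Now $LH=\theta^{-1}\sum_if(\theta A_i)+L\log(\theta L/e)$, and we know both terms to within $O(K\tau\log m/\sqrt k)$. By Eq.~\eqref{eq:tau}, we obtain $H$ with multiplicative error $O(1/\sqrt k)$. The additive bound follows as before. This completes the upper bounds in Theorem~\ref{thm:main}.

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There are constants $c_1\in(0,1)$ and $N_0$ such that, for $n\ge n_0$ and $N_0\le N\le n/64$, each of the following tasks requires $\Omega(N\log(m/N))$ bits, even with a random oracle.
\begin{enumerate}
\item[(a)] Additive error $c_1/\sqrt N$, on streams that use only $N$ items and keep $A\ge0$ at all times.
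\item[(b)] Additive error $c_1\log n/\sqrt N$ in the general update model.
\end{enumerate}
\end{theorem}

The lower bounds in Theorem~\ref{thm:main} follow by taking $N$ to be a small constant multiple of $k$. For additive error this is immediate. For multiplicative error, use $H\le\log N\le2\log(1/\eps)$ in (a) and $H\le\log n$ in (b).

\subsection{A Communication Game}

Alice holds independent uniform strings $u^{(0)},\dots,u^{(J-1)}\in\{0,1\}^N$ and sends one message. Bob holds an index $j$, the strings $u^{(j')}$ with $j'>j$, and a string $v$. In the \emph{independent case}, $v$ is uniform and independent of Alice's input. In the \emph{correlated case}, $v$ is obtained from $u=u^{(j)}$ by flipping each bit independently with probability $(1-\rho)/2$. The players share randomness. The next lemma is proved in Appendix~\ref{app:lower} by the strong data processing argument of \cite{AG,HLPS}.

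\begin{lemma}\label{lem:game}
If, for every $j$ and in both cases, Bob names the case correctly with probability at least $0.6$, then the message has $\Omega(J/\rho^2)$ bits.
\end{lemma}

\subsection{Reductions}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\rho=C/\sqrt N$ for a large constant $C$, and let $N_0=C^2$. Alice inserts item $i$ with frequency $\sum_{j'}2^{j'}u_i^{(j')}$ and sends the state of the algorithm. Bob deletes the binary digits above position $j$. This leaves frequencies $2^j(u_i+\xi_i)$. Here $\xi_i\in[0,1)$ is independent of $(u_i,v_i)$, $\E\xi_i\le1/2$, and the triples $(u_i,v_i,\xi_i)$ are i.i.d. For any function $p$ of such a triple, the mean in the correlated case minus the mean in the independent case is
\begin{equation}\label{eq:mixed}
\frac\rho4\,\E\big[p(0,0,\xi)+p(1,1,\xi)-p(0,1,\xi)-p(1,0,\xi)\big].
\end{equation}
In each part below, $a_i$ is a bounded function of the $i$th triple. Let $\bar a$ and $\bar b$ be the averages of $a_i$ and of $a_i\log a_i$. With probability $0.98$, both are within $O(1/\sqrt N)$ of their means.

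(a) Bob inserts $2^j(1+v_i)$ copies of item $i$. The frequencies become $2^ja_i$ with $a_i=1+u_i+v_i+\xi_i\in[1,4)$, and
\[
H=\log N+\log\bar a-\bar b/\bar a.
\]
By Eq.~\eqref{eq:mixed}, $\E\bar a$ is the same in both cases. The second derivative of $a\log a$ is at least $1/4$ on $[1,4]$, so the two values of $\E\bar b$ differ by at least $\rho/16$. Thus $H$ concentrates, to within $O(1/\sqrt N)$, around two values that are at least $\rho/64$ apart. For large $C$ and small $c_1$, the estimate tells Bob the case with probability at least $2/3-0.02$. The stream has length at most $3N2^J$, so we can take $J=\lfloor\log_2(m/3N)\rfloor$. Lemma~\ref{lem:game} finishes this part.

(b) Let $n'$ be the largest multiple of $N$ that is at most $\min\{n/2,\sqrt{Nm}/8\}$. Then $n'\ge N$ and $n'\ge\sqrt n/16$. The players replace each item by $n'/N$ items that receive identical updates. Bob subtracts $2^jv_i$ from each item that replaces $i$, so that its absolute frequency is $2^ja_i$ with $a_i=|u_i+\xi_i-v_i|\in[0,2)$. He also inserts one new item with frequency $2^jn'$. Then
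\[
H=\frac{\bar a}{1+\bar a}\log n'+\log(1+\bar a)-\frac{\bar b}{1+\bar a}.
\]
By Eq.~\eqref{eq:mixed}, the two values of $\E\bar a$ differ by $(\rho/2)(1-\E\xi)\ge\rho/4$, and both means change by $O(\rho)$. The derivative of $a/(1+a)$ is at least $1/9$ on $[0,2]$. So $H$ concentrates, to within $O(\log n/\sqrt N)$, around two values whose distance is at least $\rho\log n'/36-O(\rho)=\Omega(\rho\log n)$. Again Bob learns the case. The stream has length at most $3n'2^J$, so we can take $J=\lfloor\log_2(m/3n')\rfloor\ge\frac12\log_2(m/N)$.
\end{proof}

\section{Future Research}

Theorem~\ref{thm:main} concerns constant success probability. Taking medians achieves failure probability $\delta$ at the cost of a factor $\log(1/\delta)$, and we do not know whether this is optimal in all four cases. We have also not optimized the update time. Can the same space be combined with polylogarithmic update time, as it can for frequency moments \cite{KNPW}?

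\appendix
\section{Proofs}

\subsection{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:kwise}]
We truncate an expansion in elementary symmetric polynomials, as in \cite{GY}. Rotate each $u_j$ so that $\mu_j=\E u_j\ge0$. Let $w_j=u_j-1$ and $s=\sum_jw_j$. Then $|w_j|^2=-2\Re w_j$ and $\E|s|^2\le V^2+2V$. Define
\[
F(z)=\prod_j(1+zw_j)=\sum_lp_lz^l,\qquad P=\sum_{l<d}p_l.
\]
Each term of $P$ and of $|P|^2$ involves fewer than $2d$ variables. So $\E P$ and $\E|P|^2$ are the same as under full independence.

For $|z|=2$ we have $|1+zw_j|^2=1+2\Re(zw_j)-8\Re w_j$. This has two consequences. First, $|F(z)|^2\le e^{12|s|}$ always. By Cauchy's estimate, $|p_l|\le2^{-l}e^{6|s|}$, and so $|F(1)-P|\le2^{1-d}e^{6|s|}$. Second, under full independence, $\E|F(z)|^2\le\prod_j(1+12(1-\mu_j))\le e^{12V}$. Parseval's identity then gives $\E|p_l|^2\le4^{-l}e^{12V}$, and so $(\E|P|^2)^{1/2}\le2e^{6V}$.

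Split according to whether $|s|\le d/12$. On the complementary event, use $|F(1)|=1$ and the Cauchy--Schwarz inequality. This gives
\[
\E|F(1)-P|\le2^{1-d}e^{d/2}+(1+2e^{6V})\Pr[|s|>d/12]^{1/2}=O(e^{7V}/d).
\]
The same bound holds for fully independent copies of the $u_j$, and $\E P$ is the same for both families. Since $F(1)=\prod_ju_j$, the lemma follows.
\end{proof}

\paragraph{Generating the entries.}
A Landau entry is a function of two uniform variables, by Fact~\ref{fact:landau}. For the entries of Section~\ref{sec:capped}, draw $w=\pm U_1/U_2$ with a random sign and $U_1,U_2$ uniform on $(0,1)$. Its density is $\frac14\min\{1,w^{-2}\}$. Keep $w$ with probability $\frac4{\pi d}(1-\cos w)\max\{1,w^{-2}\}$, which is at most $1$ for $d\ge3$, and output $0$ otherwise. The result is $W_0$ with probability $1/d$ and $0$ otherwise. Dividing by another uniform variable handles $W_1$.

We generate the leading $O(\log m)$ bits of these uniform variables by evaluating a random polynomial of degree less than $2d$, over a binary field of size $m^{O(1)}$, at the index of the entry. Row $j$ uses the coefficient vector $\mathbf a+j\mathbf a'$, with $\mathbf a$ and $\mathbf a'$ uniform. This makes the rows pairwise independent and needs $O(d\log m)$ random bits. In Section~\ref{sec:strictmult} we append $B$ more field elements to both vectors, and these supply the bits $\sigma_b$.

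\paragraph{Precision.}
Imagine that all trailing bits are filled in independently. This gives exactly the real-valued rows that we analyzed. Let $\eta=m^{-C}$. Except with probability $O(\eta)$, the uniform variables behind an entry stay $\eta$ away from $0$ and $1$, and the acceptance test has margin at least $\eta$. The formulas above are then bounded by $\eta^{-O(1)}$ and are Lipschitz with constant $\eta^{-O(1)}$. So $O(\log m)$ leading bits determine the entry to within $\eta$, and it can be computed by fixed-point arithmetic in $O(\log m)$ space.

There are $m^{O(1)}$ entries in all. Hence counters of $O(\log m)$ bits agree with the ideal ones to any desired inverse polynomial accuracy, except with probability $1/m$. The estimators use a counter only through $Y/L$, $e^{\ii\theta Y}$ or $1/(1+\theta^2Y^2)$, with $\theta\le m^{O(1)}$. In Section~\ref{sec:strictmult}, every $|X|$ is at most $m$ except with probability $O(1/m)$, because $\E|X|^2=O(1)$. Rounding therefore has a negligible effect on every estimate.

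\subsection{Proofs from Section~\ref{sec:strict}}\label{app:strict}

\begin{proof}[Proof of Lemma~\ref{lem:buckets}]
For $i\ge2$ let $\gamma_i=A_i\log(eL/A_i)$. These numbers are nonincreasing in $i$. Since $A_i\le L/2$, their sum $\Gamma$ is at most $3T$. Call $i$ \emph{covered} if $h(j)=h(i)$ for some $j<i$. The uncovered item $j$ of bucket $b$ contributes $A_j\log(L_b/A_j)\le L_b-A_j$ to $G_b$, and $L_b-A_j$ is the weight of the covered items. Hence
\[
G_b\le\sum_{h(i)=b,\ i\text{ covered}}\gamma_i.
\]

If $i$ is covered and $h(i)\in S$, then the other items of its bucket have weight more than $1/(2\theta)$. In that case $\sum_{j\ne i,\,h(j)=h(i)}\min\{1,\theta A_j\}\ge1/2$. By Eq.~\eqref{eq:capK} and Markov's inequality, this has probability at most $82K/B$. The first bound follows.

Item $i$ is covered with probability at most $(i-1)/B$, and $(i-1)\gamma_i\le\Gamma$. Therefore
\[
\E\sum_bG_b^2\le\frac1B\sum_{i\ne j}\gamma_i\gamma_j+\frac1B\sum_i(i-1)\gamma_i^2\le\frac{2\Gamma^2}B.\qedhere
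\]
\end{proof}

\subsection{Proofs from Section~\ref{sec:capped}}\label{app:capped}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Use a large constant number of rows, with $d$ a large constant. Let $\hat F(\theta)$ be the average of $1/(1+\theta^2Y^2)$ over the rows, and let $F(\theta)$ be its mean. The function $\hat F$ is nonincreasing, so we need to control it at only two points. We have
\[
F(\theta)=\int_0^\infty e^{-z}\,\E\cos(z\theta Y)\,dz.
\]
If $\Phi(10\theta)\le1900$, apply Eq.~\eqref{eq:capped} for $z\le10$ and the trivial bound for $z>10$. This gives
\begin{equation}\label{eq:F}
F(\theta)=\int_0^\infty e^{-z}e^{-\Phi(z\theta)}\,dz\pm0.01.
\end{equation}
The algorithm finds the least power of two $\theta'\in[m^{-2},128]$ with $\hat F(\theta')\le1/4$ and returns $\theta'/200$. If there is none, it reports that at most one coordinate is nonzero.

If at most one coordinate is nonzero, then $\Phi\le1$ everywhere, so $F(128)\ge0.32$. With probability $0.99$ we have $\hat F(128)\ge0.27$, and the report is correct.

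Otherwise $m^{-2}\le\theta^*<1$, where the lower bound comes from $\psi(t)\le1.25\sqrt{|t|}$. By concavity, Eq.~\eqref{eq:F} holds for all $\theta\le100\theta^*$. It gives $F(100\theta^*)\le0.01+e^{-1.9}+0.01<0.17$.

For $a,s\in(0,1]$ we have $\psi(sa)\le s\log(e/s)\,\psi(a)$. Apply this with $s=1/200$ to the items $i\ge2$, for which $\theta^*|A_i|<1$. We get $\Phi(\theta^*/200)\le1+1.9s\log(e/s)<1.1$. Hence $F(\theta^*/2000)\ge(1-e^{-10})e^{-1.1}-0.01>0.32$.

With probability $0.99$, $\hat F$ is within $0.05$ of $F$ at both points. Then $\theta^*/2000<\theta'\le200\theta^*$, which proves the lemma with $c=1/400000$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:small}}\label{app:small}

\begin{proof}[Proof of Lemma~\ref{lem:short}]
Write $t_i=\theta A_i$, $s=K/k=D^{-8}$ and $Q=D^{18}$. Let $\mathcal P$ denote $\Re$ for $W_0$ and $W_1$, and $-\Im$ for the Landau variable. In each case $\mathcal P\chi(t)=f(t)+O(|t|^{3/2})$ for $|t|\le1$.

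\emph{Rounding.} Sample $Z$ to finite precision as in Appendix~\ref{app:prelim}. For $W_0$ and $W_1$, repeat the acceptance step with $d=3$ up to $O(\log m)$ times. Replace the result by $0$ if its absolute value exceeds $Q$, and round it to a multiple of $1/Q$ otherwise. Call this variable $\tilde Z$, and put $\tilde\chi(t)=1-\E e^{\ii t\tilde Z}$. As $\tilde Z$ depends on $O(\log^2m)$ random bits, the algorithm can evaluate $\tilde\chi$ by enumeration.

Fact~\ref{fact:trunc} gives $\Pr[|Z|>y]=O(y^{-1}\log y)$ for $y\ge2$. Hence $\E|\tilde Z|=O(\log^2D)$, and $|\tilde\chi(t)-\chi(t)|=O(D^{-9})$ for $|t|\le1$. So the function $\Delta=f-\mathcal P\tilde\chi$ satisfies
\begin{align}
|\Delta(t)|&=O(|t|^{3/2}+D^{-9})&&\text{for }|t|\le1,\label{eq:D1}\\
|\Delta(\theta a)-\Delta(\theta a')|&=O\big(\theta|a-a'|(\log^2D+\log(2+|a|+|a'|))\big)&&\text{for }a,a'\in\mathbb Z.\label{eq:D2}
\end{align}
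We estimate $\sum_i\tilde\chi(t_i)$ and $\sum_i\Delta(t_i)$ separately. Both steps use one new sample.

\emph{The first sum.} Keep $k$ rows with $d=\lceil\sqrt k\rceil$. Each entry is a copy of $\tilde Z$ with probability $1/K$ and is $0$ otherwise. The seeds take $O(\sqrt k\log^2m)=O(k)$ bits. The counters, multiplied by $Q$, are integers. The total absolute change of these integers over the whole stream has expectation at most $mkQ^2/K=kD^{O(1)}$. By Markov's inequality and Eq.~\eqref{eq:store}, with probability $0.99$ they fit in $O(k\log D)$ bits at all times. We abort otherwise.

Only $O(K)$ items have $|t_i|>1$, and $nD^{-9}\le K$. So $\sum_i\Re\tilde\chi(t_i)=O(K)$. Also $|\tilde\chi|^2\le2\Re\tilde\chi$, since $|1-\tilde\chi|\le1$. Lemma~\ref{lem:kwise} applies with $V=O(1)$ and gives
\[
\E e^{\ii\theta Y}=\prod_i\Big(1-\frac{\tilde\chi(t_i)}K\Big)+O(1/\sqrt k)=\exp\Big(-\frac1K\sum_i\tilde\chi(t_i)\Big)+O(1/\sqrt k).
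\]
The last step loses $O(\sum_i|\tilde\chi(t_i)|^2/K^2)=O(1/K)$. The exponential has modulus $\Omega(1)$. The sample estimates $\sum_i\tilde\chi(t_i)/K$ to within $1$, which determines the branch of the logarithm. Averaging over the rows therefore gives $\sum_i\tilde\chi(t_i)$ to within $O(K/\sqrt k)$.

\emph{Point estimates.} We use the median version of the count-min sketch \cite{CM}. Keep $41$ independent tables. Each hashes the items pairwise independently into $k$ cells and stores the sum of the frequencies in each cell. By Eq.~\eqref{eq:store}, this takes $O(k\log D)$ bits. Let $\hat A_i$ be the median of the cells containing $i$, and put $\hat t_i=\theta\hat A_i$ and $y_i=|\hat t_i-t_i|/s$.

For $y\ge1$, Markov's inequality bounds the probability that one table errs on $t_i$ by more than $ys$ by
\[
\frac1k\sum_j\min\{1,|t_j|/(ys)\}.
\]
This is $O(s+1/y)$ because $\Phi_0(\theta)=O(K)$. It is also at most $D^9/y$ because $\sum_j|t_j|\le kD$. Use the first bound for $y\le D^{16}$ and the second for larger $y$. In both ranges the probability is $O(y^{-1/3})$. The median errs only if $21$ tables do, so $\Pr[y_i>y]=O(y^{-7})$ and $\E y_i^6=O(1)$.

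\emph{The second sum.} Let $\delta_i=\Delta(t_i)-\Delta(\hat t_i)$. We compute $\sum_i\Delta(\hat t_i)$ by scanning all $i$, and we estimate $\sum_i\delta_i$ from the sample. It suffices to prove
\begin{equation}\label{eq:delta}
\E\sum_i\delta_i^2=O(s^2k/D),
\end{equation}
since the mean squared sampling error is then $O(s^2k)=O(K^2/k)$. Put $\ell_i=\log^2D+\log(2+|A_i|)$. As $|\hat A_i-A_i|\le D^2y_i$, Eq.~\eqref{eq:D2} gives $|\delta_i|=O(s\ell_i(y_i+y_i^2))$.

Call $i$ \emph{heavy} if $|t_i|>D^{-6}$. There are $O(KD^6)=O(k/D^2)$ heavy items. Each has $\E\delta_i^2=O(s^2\ell_i^2)$, and $\ell_i^2=O(\log^4D+|A_i|/D^3)$. Since $\sum_i|A_i|\le kD$, together they contribute $O(s^2k/D)$.

Any other item has $\ell_i=O(\log^2D)$. If $y_i\le D^2$, then $|t_i|$ and $|\hat t_i|$ are at most $2D^{-6}$, and Eq.~\eqref{eq:D1} gives $|\delta_i|=O(s/D)$. The event $y_i>D^2$ contributes $O(s^2\log^4D\cdot\E y_i^6/D^4)$ to $\E\delta_i^2$. So $\E\delta_i^2=O(s^2/D^2)$, and there are at most $kD$ such items. This proves Eq.~\eqref{eq:delta}.

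Finally, $\sum_if(t_i)=\mathcal P\sum_i\tilde\chi(t_i)+\sum_i\Delta(\hat t_i)+\sum_i\delta_i$. We used five events: two space bounds, the choice of branch, and the accuracy of the row average and of the sampled correction. Each can be given failure probability $0.01$.
\end{proof}

\subsection{Proofs from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:game}]
Fix $j$. Let $\Pi$ consist of the message $M$, the shared randomness $\mathcal R$ and the strings $u^{(>j)}$. We measure information in nats, in the correlated case. The law of $(\Pi,v)$ in the independent case is the product of its marginals in the correlated case. Bob's success shows that these two laws have total variation distance at least $0.2$. By Pinsker's inequality, $I(\Pi;v)\ge0.08$.

Let $\Pi'$ be any variable that is independent of whether bit $i$ is flipped, jointly with $u_i$. Put $\beta=\E[(-1)^{u_i}\mid\Pi']$ and $\phi(\beta)=\sum_{l\ge1}\beta^{2l}/(2l(2l-1))$. Then
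\[
I(\Pi';v_i)=\E\phi(\rho\beta)\le\rho^2\E\phi(\beta)=\rho^2I(\Pi';u_i).
\]
The bits of $v$ are independent, as are those of $u$, and $v_{<i}$ is obtained from $u_{<i}$ by independent noise. Therefore
\[
I(\Pi;v)=\sum_iI(\Pi,v_{<i};v_i)\le\sum_iI(\Pi,u_{<i};v_i)\le\rho^2\sum_iI(\Pi,u_{<i};u_i)=\rho^2I(\Pi;u).
\]
Thus $I(M;u^{(j)}\mid u^{(>j)},\mathcal R)=I(\Pi;u)\ge0.08/\rho^2$ for every $j$. Summing over $j$ by the chain rule shows that $M$ has entropy at least $0.08J/\rho^2$.
\end{proof}

\end{document}
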